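\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}

\title[Short hardness proofs for display sets]{Short hardness proofs for comparing the display sets of two phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The display set of a phylogenetic network is the set of phylogenetic trees embedded in it. D\"ocker, Linz, and Semple proved that deciding whether two rooted binary phylogenetic networks have the same display set is $\Pi_2^P$-complete. We give a short, self-contained proof of this theorem. A quantified formula is encoded by a caterpillar with repeated leaf labels and a copy of that caterpillar in which some pendant edges are rerouted. This shows that containment of display sets is $\Pi_2^P$-complete, and one additional leaf then lets us reduce containment to equality. Independently, we give a short proof of the same authors' result that it is NP-complete to decide whether two temporal normal networks display a common tree.
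\end{abstract}

\maketitle

\section{Introduction}

When species hybridize or exchange genes, their history is described by a phylogenetic network rather than by a tree. A single gene is still expected to follow one of the trees embedded in the network, and so it is natural to study the set of all these trees, called the {\it display set}. Testing membership in a display set is the {\sc Tree-Containment} problem. It is NP-complete~\cite{kanj08}, but can be solved in polynomial time for tree-child and, more generally, reticulation-visible networks~\cite{bordewich16,gunawan17,iersel10}.

Gunawan et al.~\cite{gunawan17} asked how to test whether two reticulation-visible networks have the same display set. For arbitrary networks, D\"ocker, Linz, and Semple~\cite{dls19} proved that this problem, {\sc Display-Set-Equivalence}, is $\Pi_2^P$-complete, although it takes only quadratic time for a normal and a tree-child network~\cite{dls21}. Their hardness proof has three stages. It passes from quantified satisfiability to a quantified disjoint-paths problem on a special class of networks, from there to containment of display sets with a restricted first network, and finally to equality. The last stage doubles the leaf set, splits the first network into two parts, and compares the embeddings in two differently assembled networks.

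The purpose of this paper is to give a simpler proof of their theorem (Theorem~\ref{t:equivalence}). It rests on two observations. First, if leaf labels may be repeated, then a single caterpillar lists all the choices offered by a quantified formula, and a choice becomes invisible in the displayed tree when its alternatives are listed consecutively. Making contradictory choices share an edge gives a second network, and comparing the two decides the formula. No intermediate problem is needed. Second, a new leaf at the bottom of a chain of networks forces each subtree that branches off the path to this leaf to lie in a single network of the chain. This reduces containment to equality for arbitrary networks, without doubling or splitting. We also reprove the other principal result of~\cite{dls19}, that {\sc Common-Tree-Containment} is NP-complete for temporal normal networks (Theorem~\ref{t:common}).

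Several ingredients are borrowed. Letting clause paths cross variable paths is the classical way of encoding satisfiability by disjoint paths; it goes back to Even et al.~\cite{even76} and is also used in~\cite{dls19}. Chaining many copies of a network, identifying their equally labeled leaves, and applying the pigeonhole principle are ideas from~\cite{dls19}. Passing between repeated labels and reticulations is standard (see~\cite{huber06}). The proof of Theorem~\ref{t:common} keeps the plan of~\cite{dls19}, in which opposite literals are attached in opposite orders and the three literals of a clause cannot all stay with the clause. It uses a different gadget, built from the reticulation events of ranked tree-child networks~\cite{bienvenu22}. No result of~\cite{dls19} is used in our proofs.

Section~\ref{sec:prelim} contains definitions and two elementary lemmas. Section~\ref{sec:DSE} proves the main theorem. Section~\ref{sec:CTC}, which is independent of Section~\ref{sec:DSE}, treats {\sc Common-Tree-Containment}, and Section~\ref{sec:conclusion} closes with some remarks.

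\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite set with at least two elements, and all paths are directed.

\medskip
\noindent{\bf Phylogenetic networks and trees.} A {\it phylogenetic network on $X$} is an acyclic digraph without parallel edges in which one vertex, the {\it root}, has in-degree zero and out-degree two, and every other vertex is a {\it tree vertex} (in-degree one, out-degree two), a {\it reticulation} (in-degree two, out-degree one), or a {\it leaf} (in-degree one, out-degree zero). The leaves are labeled bijectively by $X$. A {\it phylogenetic $X$-tree} is such a network without reticulations. We also count a single labeled vertex as a phylogenetic tree. For an $X$-tree $\cT$ and a non-empty $Y\subseteq X$, the {\it restriction} $\cT|Y$ is the minimal subtree connecting $Y$, with its vertices of in-degree one and out-degree one suppressed.

A {\it multi-labeled network on $X$} is defined like a phylogenetic network, except that an element of $X$ may label several leaves, no two of which have the same parent.

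\medskip
\noindent{\bf Caterpillars.} Given networks or single leaves $\cL_0,\cL_1,\ldots,\cL_s$, let $(\cL_0,\cL_1)$ be obtained by joining a new root to the roots of disjoint copies of $\cL_0$ and $\cL_1$, and let
\[(\cL_0,\ldots,\cL_s)=((\cL_0,\ldots,\cL_{s-1}),\cL_s).\]
We use this notation mostly when $\cL_0$ is a leaf, and then call the path from the root to $\cL_0$ the {\it backbone}. Thus $\cL_1,\ldots,\cL_s$ hang off the backbone in this order from bottom to top. If every $\cL_i$ is a leaf, the result is a {\it caterpillar}.

\medskip
\noindent{\bf Displaying.} Let $\cN$ be a possibly multi-labeled network on $X$, and let $\cT$ be a phylogenetic $Y$-tree with $Y\subseteq X$. An {\it embedding} of $\cT$ in $\cN$ is a subgraph of $\cN$ that is a subdivision of $\cT$, with leaf labels preserved. If one exists, then $\cN$ {\it displays} $\cT$. The {\it display set} $T(\cN)$ is the set of phylogenetic $X$-trees displayed by $\cN$.

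\begin{lemma}\label{l:restrict}
A phylogenetic network $\cN$ displays a tree if and only if that tree is a restriction of a member of $T(\cN)$.
\end{lemma}

\begin{proof}
Given an embedding, choose one incoming edge at each non-root vertex of $\cN$ so that all edges of the embedding are chosen. The chosen edges form a spanning tree, and its minimal subtree connecting $X$ embeds the required member of $T(\cN)$. The converse is immediate.
\end{proof}

The next lemma allows us to use repeated labels in reductions.

\begin{lemma}\label{l:merge}
A multi-labeled network on $X$ can be turned in polynomial time into a phylogenetic network on $X$ with the same display set.
\end{lemma}

\begin{proof}
While two leaves have the same label $x$, identify them to form an unlabeled reticulation, and give it a new leaf labeled $x$ as its child. The result is a multi-labeled network with one leaf fewer. An embedding that uses the new leaf enters the new reticulation by exactly one edge, which amounts to using exactly one of the two old leaves. Hence the display set is unchanged.
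\end{proof}

\noindent{\bf Problem statements.} Each of the following problems takes as input two phylogenetic networks $\cN$ and $\cN'$ on $X$.

\smallskip
\noindent{\sc Display-Set-Containment.} Is $T(\cN)\subseteq T(\cN')$?

\noindent{\sc Display-Set-Equivalence.} Is $T(\cN)=T(\cN')$?

\noindent{\sc Common-Tree-Containment.} Is $T(\cN)\cap T(\cN')\ne\emptyset$?

\medskip
\noindent{\bf The polynomial hierarchy.} A problem is in $\Pi_2^P$ if its yes-instances $I$ are those satisfying $\forall y\,\exists y'\,R(I,y,y')$, where $y$ and $y'$ have polynomial length and $R$ is decidable in polynomial time. One can check in polynomial time whether a subgraph is an embedding of an $X$-tree, and whether two embeddings give the same tree. So the first problem above is in $\Pi_2^P$: it asks whether, for every embedding of an $X$-tree in $\cN$, there is an embedding of the same tree in $\cN'$. Asking this in both directions shows that the second is in $\Pi_2^P$, and guessing two embeddings shows that the third is in NP.

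\section{Hardness of {\sc Display-Set-Equivalence}}\label{sec:DSE}

We start from the following problem, which is $\Pi_2^P$-complete~\cite{stockmeyer76,wrathall76}.

\medskip
\noindent{\sc $\forall\exists$ 3-SAT}\\
{\bf Input.} Clauses $C_1,\ldots,C_m$, each a disjunction of three literals over the variables $v_1,\ldots,v_n$, and an integer $p\le n$.\\
{\bf Question.} Does every truth assignment for $v_1,\ldots,v_p$ extend to a truth assignment for $v_1,\ldots,v_n$ that satisfies all clauses?

\subsection{{\sc Display-Set-Containment} is $\Pi_2^P$-complete}

\begin{theorem}\label{t:containment}
{\sc Display-Set-Containment} is $\Pi_2^P$-complete.
\end{theorem}

\begin{proof}
It remains to prove hardness. Given an instance of {\sc $\forall\exists$ 3-SAT}, let $X=\{a,b,d,x_1,\ldots,x_n,c_1,\ldots,c_m\}$, and let $\cM_1$ be the multi-labeled caterpillar
\begin{multline*}
(a,\ \ x_1,\ldots,x_p,\ \ b,\ \ x_1,\ldots,x_p,\ \ x_{p+1},x_{p+1},\ldots,x_n,x_n,\\
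d,\ \ c_1,c_1,c_1,\ldots,c_m,c_m,c_m).
\end{multline*}
The first leaf labeled $x_i$ represents the literal $v_i$, and the second represents $\bar v_i$. The three leaves labeled $c_j$ represent the three occurrences of literals in $C_j$.

The trees in $T(\cM_1)$ arise by keeping one leaf with each label. The choice matters only for $x_1,\ldots,x_p$, because the copies of every other label are consecutive. Hence $T(\cM_1)$ consists of one caterpillar $\cT_\alpha$ for each truth assignment $\alpha$ for $v_1,\ldots,v_p$, where, for $i\le p$, the label $x_i$ precedes $b$ in $\cT_\alpha$ precisely if $\alpha$ makes $v_i$ true.

Obtain $\cM_2$ from $\cM_1$ by doing the following for each occurrence of a literal $\ell$ in a clause $C_j$ (see Figure~\ref{fig:reroute}). Subdivide twice the edge directed into the leaf that represents the opposite literal $\bar\ell$, creating a new edge $(r,t)$. Then replace the edge $(s,c_j)$ directed into the leaf that represents the occurrence with the two edges $(s,r)$ and $(t,c_j)$.

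\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65,v/.style={circle,fill,inner sep=1.3pt}]
\draw[dashed] (3,4)--(-1,2.4);
\node[v,label=above:$s$] (s) at (2,3.6) {};
\node[v] (u) at (0,2.8) {};
\node[v,label=below:$x_i$] (x) at (0,0) {};
\node[v,label=below:$c_j$] (c) at (2,0) {};
\draw[very thick] (u)--(x);
\draw (s)--(c);
\draw[->] (3.8,1.8)--(5.2,1.8);
\begin{scope}[xshift=7cm]
\draw[dashed] (3,4)--(-1,2.4);
\node[v,label=above:$s$] (s2) at (2,3.6) {};
\node[v] (u2) at (0,2.8) {};
\node[v,label=left:$r$] (r) at (0,1.9) {};
\node[v,label=left:$t$] (t) at (0,0.9) {};
\node[v,label=below:$x_i$] (x2) at (0,0) {};
\node[v,label=below:$c_j$] (c2) at (2,0) {};
\draw[very thick] (u2)--(r)--(t)--(x2);
\draw (s2)--(r);
\draw (t)--(c2);
\end{scope}
\end{tikzpicture}
\caption{Rerouting an occurrence of $\ell$ in $C_j$ through the route of $\bar\ell$ (thick). The backbone is dashed, and edges are directed downwards.}
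\label{fig:reroute}
\end{figure}

The {\it route} of an occurrence is its path $s,r,t,c_j$. The {\it route} of a literal is the path into which its pendant edge in $\cM_1$ has been subdivided. Two distinct routes meet only if one belongs to an occurrence of some literal $\ell$ and the other belongs to the literal $\bar\ell$. No edge enters the backbone from outside, and every edge that leaves the route of a literal ends in a leaf labeled by some $c_j$. In particular, $\cM_2$ is acyclic, and it is a multi-labeled network on $X$.

\begin{sublemma}\label{s:extend}
$\cM_2$ displays $\cT_\alpha$ if and only if $\alpha$ extends to a satisfying truth assignment.
\end{sublemma}

\begin{proof}
First, suppose that $\beta$ is a satisfying extension of $\alpha$. Take the routes of the $n$ literals that are true under $\beta$ and, for each clause, the route of one occurrence of a true literal. These routes are pairwise vertex disjoint, as the route of a true occurrence meets only that of a false literal. Together with the edges into $b$ and $d$, and the backbone from the highest of these routes down to $a$, they form an embedding of $\cT_\alpha$.

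Second, consider an embedding of $\cT_\alpha$ in $\cM_2$. Its path to $a$ runs along the backbone. So it consists of a final segment of the backbone and pairwise vertex-disjoint paths $Q_y$, for $y\in X-\{a\}$, where $Q_y$ leaves the backbone at its first vertex and ends in a leaf labeled $y$. From bottom to top, these paths start in the order given by $\cT_\alpha$. The paths $Q_b$ and $Q_d$ are the edges into $b$ and $d$.

Since $Q_{x_i}$ starts below $Q_d$, it starts along the route of a literal. It cannot leave that route, as it would then end in some $c_j$. Hence $Q_{x_i}$ is the whole route of $v_i$ or of $\bar v_i$. Let $\beta$ make this literal true. For $i\le p$, the position of $Q_{x_i}$ relative to $Q_b$ shows that $\beta(v_i)=\alpha(v_i)$. Finally, the last edge of $Q_{c_j}$ starts on the route of $\bar\ell$ for some literal $\ell$ of $C_j$. By disjointness, this route is none of the paths $Q_{x_i}$. So $\beta$ makes $\ell$ true and satisfies $C_j$.
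\end{proof}

By (\ref{s:extend}), we have a yes-instance of {\sc $\forall\exists$ 3-SAT} if and only if $T(\cM_1)\subseteq T(\cM_2)$. Both networks have size $O(n+m)$, and Lemma~\ref{l:merge} completes the reduction.
\end{proof}

\subsection{{\sc Display-Set-Equivalence} is $\Pi_2^P$-complete}

\begin{theorem}\label{t:equivalence}
{\sc Display-Set-Equivalence} is $\Pi_2^P$-complete.
\end{theorem}

\begin{proof}
We reduce from {\sc Display-Set-Containment}. Let $\cN_1$ and $\cN_2$ be phylogenetic networks on $X$, let $z$ be a new label, and consider the multi-labeled networks
\[
\cM=(z,\underbrace{\cN_2,\ldots,\cN_2}_{|X|})
\qquad\text{and}\qquad
\cM'=(z,\underbrace{\cN_2,\ldots,\cN_2}_{|X|},\cN_1).
\]
They can be constructed in polynomial time. By Lemma~\ref{l:merge} and Theorem~\ref{t:containment}, it suffices to prove the following.

\begin{sublemma}
$T(\cM)=T(\cM')$ if and only if $T(\cN_1)\subseteq T(\cN_2)$.
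\end{sublemma}

\begin{proof}
By following the path to $z$, every phylogenetic tree on $X\cup\{z\}$ can be written uniquely as $(z,\cT_1,\ldots,\cT_k)$. The leaf sets of $\cT_1,\ldots,\cT_k$ partition $X$, so $k\le|X|$. In an embedding of this tree in $\cM$ or $\cM'$, the path to $z$ runs along the backbone, and so each $\cT_i$ is embedded within a single copy of $\cN_1$ or $\cN_2$. Conversely, if $\cN_2$ displays every $\cT_i$, then we can embed $\cT_i$ in the $i$-th copy of $\cN_2$ and connect it to the backbone. Therefore
\[
(z,\cT_1,\ldots,\cT_k)\in T(\cM)\iff \cN_2\text{ displays each of }\cT_1,\ldots,\cT_k.\tag{$*$}
\]

First, suppose that $T(\cN_1)\subseteq T(\cN_2)$. By Lemma~\ref{l:restrict}, $\cN_2$ displays every tree that $\cN_1$ displays. So, if $(z,\cT_1,\ldots,\cT_k)\in T(\cM')$, then $\cN_2$ displays each $\cT_i$, and $(*)$ gives $T(\cM')\subseteq T(\cM)$. The reverse inclusion holds because $\cM$ is a subgraph of $\cM'$.

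Second, suppose that there is a tree $\cT\in T(\cN_1)-T(\cN_2)$. Then $\cM'$ displays $(z,\cT)$ but, by $(*)$, $\cM$ does not.
\end{proof}

This proves Theorem~\ref{t:equivalence}.
\end{proof}

\section{Hardness of {\sc Common-Tree-Containment}}\label{sec:CTC}

A phylogenetic network is {\it tree-child} if every non-leaf vertex has a child that is not a reticulation. It is {\it normal} if, in addition, neither parent of a reticulation is an ancestor of the other. It is {\it temporal} if its vertices can be given positive real times that are equal at the two ends of each edge into a reticulation and strictly increase along every other edge.

We use a construction that guarantees these properties. To {\it attach} a new leaf $y$ to a leaf $e$ of a tree is to replace $e$ with $(e,y)$. For distinct leaves $e$ and $f$ of a network, the {\it insertion} $y{:}\{e,f\}$ subdivides the edges into $e$ and $f$, joins both new vertices to a new reticulation, and gives this reticulation a new leaf $y$ as its child. We call $e$ and $f$ the {\it donors} of $y$.

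\begin{lemma}\label{l:insert}
Let $\cN$ be obtained by a sequence of insertions from a phylogenetic tree $\cT_0$ with at least two leaves. Then $\cN$ is temporal and normal, and $T(\cN)$ consists of the trees obtained from $\cT_0$ by attaching the new leaves, in the same order, each to one of its donors.
\end{lemma}

\begin{proof}
The statement holds for $\cT_0$, so consider one insertion $y{:}\{e,f\}$. Give the three new non-leaf vertices a common time later than all existing times, and give all leaves a still later time. This keeps the network temporal. Each new non-leaf vertex has a leaf as a child, the children $e$ and $f$ of old vertices are replaced with tree vertices, ancestry among old vertices is unchanged, and neither parent of the new reticulation is an ancestor of the other. So the network stays normal. Lastly, an embedding that uses all leaves of the new network consists of such an embedding in the old network, subdivided above $e$ and $f$, and a path to $y$ from exactly one of the two subdividing vertices. Every such union is an embedding, and the lemma follows by induction.
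\end{proof}

We reduce from {\sc Monotone 3-SAT}, the restriction of {\sc 3-SAT} in which each clause has either three unnegated variables (a {\it positive} clause) or three negated variables (a {\it negative} clause). This problem is NP-complete~\cite{gold78,li97}.

\begin{theorem}\label{t:common}
{\sc Common-Tree-Containment} is {\rm NP}-complete for two temporal normal networks.
\end{theorem}

\begin{proof}
Let $C_1,\ldots,C_k$ be the positive clauses and $C_{k+1},\ldots,C_m$ the negative clauses of an instance with variables $v_1,\ldots,v_n$. Let $\cT_0$ be any phylogenetic tree with leaves $v_1,\ldots,v_n,q_1,r_1,\ldots,q_m,r_m$. A clause $C_j$ with variables $u,v,w$ receives five further leaves $x_j,y_j,z_j,g_j,h_j$. Omitting the index $j$ on leaves, define two sequences of insertions:
\[
\begin{array}{llllll}
A_j: & g{:}\{q,r\}, & x{:}\{q,u\}, & y{:}\{q,v\}, & h{:}\{q,g\}, & z{:}\{h,w\};\\[2pt]
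B_j: & x{:}\{q,u\}, & z{:}\{q,w\}, & y{:}\{q,v\}, & g{:}\{z,r\}, & h{:}\{z,g\}.
\end{array}
\]
Starting from $\cT_0$, obtain $\cN$ by applying $A_1,\ldots,A_m$, and obtain $\cN'$ by applying $B_{k+1},\ldots,B_m,B_1,\ldots,B_k$. This takes polynomial time, and both networks are temporal and normal by Lemma~\ref{l:insert}.

\begin{sublemma}
The instance is satisfiable if and only if $T(\cN)\cap T(\cN')\ne\emptyset$.
\end{sublemma}

\begin{proof}
First, fix a satisfying truth assignment, and select in each clause a variable whose literal is true. Choose donors as in the following table, where they are listed in order of insertion.
\[
\begin{array}{c|c|c|c|c}
\text{selected} & \text{donors in }A_j & \text{donors in }B_j & q\text{ becomes} & r\text{ becomes}\\ \hline
u & q,u,q,g,h & u,q,q,z,z & (q,y,(z,h,g)) & r\\
v & r,q,v,q,h & q,q,v,r,z & (q,(z,h),x) & (r,g)\\
w & r,q,q,g,w & q,w,q,r,g & (q,y,x) & (r,(g,h))
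\end{array}
\]
In each row, $A_j$ and $B_j$ turn $q$ and $r$ into the same subtrees and attach the same single leaf to the selected variable. A variable is selected only by clauses of one sign, and these clauses are processed in the same order for $\cN$ and $\cN'$. So both sequences produce the same tree.

Second, let $\cT\in T(\cN)\cap T(\cN')$, and fix for each network a choice of donors that produces $\cT$. Following the chosen donors from an inserted leaf leads to a leaf of $\cT_0$, its {\it home}. The home is the sibling of the inserted leaf in the restriction of $\cT$ to that leaf and the leaves of $\cT_0$, so it is the same for both networks.

Suppose that, for some clause, $x$, $y$, and $z$ all have home $q$. Then $B_j$ gives $\cT|\{q,x,y,z\}=(q,y,z,x)$. In $A_j$, however, $z$ is attached to $h$, and this restriction is $(q,z,y,x)$ or $(q,y,x,z)$ according as $h$ is attached to $q$ or to $g$; a contradiction. Hence, by $B_j$, one of $x$, $y$, and $z$ has a variable of $C_j$ as its home. As $g$ and $h$ have home $q$ or $r$ in $A_j$, this leaf is attached directly to that variable in both sequences.

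If a leaf $s$ of a positive clause and a leaf $s'$ of a negative clause were attached to the same variable $v_i$ in both sequences, then $\cT|\{v_i,s,s'\}$ would be $(v_i,s',s)$ by $\cN$ and $(v_i,s,s')$ by $\cN'$, which is impossible. So all clauses are satisfied by making $v_i$ true precisely if a leaf of a positive clause is attached to it in both sequences.
\end{proof}

Since the problem is in NP, this proves Theorem~\ref{t:common}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{t:containment}, \ref{t:equivalence}, and~\ref{t:common} recover the complexity of all three comparison problems studied in~\cite{dls19}. Two intermediate results of that paper are bypassed here and not reproved: the $\Pi_2^P$-completeness of the quantified disjoint-paths problem, and the fact that containment stays hard when the first network is a temporal tree-child caterpillar network. Since $T(\cM)\subseteq T(\cM')$ always holds in the proof of Theorem~\ref{t:equivalence}, deciding equality remains $\Pi_2^P$-hard when one inclusion is promised.

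The networks constructed in Section~\ref{sec:DSE} have reticulations whose child is another reticulation. Our argument therefore does not address {\sc Display-Set-Equivalence} for two tree-child or two reticulation-visible networks, the cases raised in~\cite{dls19,dls21,gunawan17}.

\end{document}
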